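\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}

\title[Odd Period Components of the Multicorns]{On Odd Period Components of the Multicorns: A Short Proof of the Boundary Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukherjee, Nakane and Schleicher proved that in the family $\bar z^d+c$, each hyperbolic component of odd period is bounded by a Jordan curve made of $d+1$ parabolic arcs and $d+1$ cusps. We give a short proof from textbook results, without external rays or combinatorial rigidity. A transversality computation shows that the closure of the component is a closed disk, and the cusps are counted by the winding number of a substitute for the multiplier. The same computation gives short proofs of their theorems on bifurcations from even periods and on the number of hyperbolic components.
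\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a degree $d\geq2$ and put $f_c(z)=\bar z^d+c$ for $c\in\C$. We write $K(f_c)$ for the set of points with bounded orbit. All cycles below lie in $\C$, and all periods are exact periods.

\begin{definition}
The \emph{multicorn} $\mathcal M_d^*$ is the set of parameters with $0\in K(f_c)$. A \emph{hyperbolic component of period $n$} is a connected component of the set of parameters with an attracting cycle of period $n$. A \emph{center} is a parameter for which $0$ is periodic.
\end{definition}

An indifferent cycle of odd period is parabolic, with one or two attracting petals at each point. If there are two, the parameter is a \emph{cusp}. If there is one, the map has a real conformal invariant, its \emph{critical Ecalle height}, which we recall in Section~\ref{SecRatio}. A \emph{parabolic arc} is the image of a real-analytic path $(c_h)_{h\in\R}$ of such one-petal parameters, where the maps $f_{c_h}$ are quasiconformally conjugate to each other and $f_{c_h}$ has critical Ecalle height $h$.

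The study of this family began with \cite{CHRS}. Nakane and Schleicher \cite{NS} parametrized the hyperbolic components, and Hubbard and Schleicher \cite{HS} analyzed perturbations of the maps on parabolic arcs. Our aim is a short proof of the following theorem of Mukherjee, Nakane and Schleicher \cite[Theorem~1.2]{MNS}.

\begin{theorem}[Boundaries of Odd Period Components]\label{ThmMain}
Let $H$ be a hyperbolic component of odd period. Then $\partial H$ is a Jordan curve. It is the disjoint union of $d+1$ cusps and $d+1$ parabolic arcs, and each arc joins two distinct cusps.
\end{theorem}

The proof in \cite{MNS} bounds the number of arcs from above using orbit portraits, Poirier's classification of post-critically finite polynomials, and a rigidity theorem for parabolic maps. It bounds the number from below by following parameter rays. It also relies on B\'ezout's theorem, on the fullness of $\mathcal M_d^*$, and on results of \cite{NS} and \cite{HS}.

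We need none of these. In Sections~\ref{SecCycles} and~\ref{SecDisks} we show that the non-repelling cycles of a given odd period form a compact surface with boundary, whose components are disks. No map has two such cycles, so the surface embeds in the parameter plane. This gives the Jordan curve. In Section~\ref{SecRatio} we study, for $H$ of period $k$, the function
\begin{equation}\label{EqSigma}
\sigma(c)=\lim_{j\to\infty}\frac{w_{2j+2}-w_{2j+1}}{w_{2j+1}-w_{2j}},
\qquad w_j=f_c^{\circ kj}(c).
\end{equation}
For a holomorphic return map, this limit would be the multiplier. Here it is continuous on $\overline H$, winds $d+1$ times around the center, and equals $-1$ exactly at the cusps. Theorem~\ref{ThmMain} follows in Section~\ref{SecBoundary}.

Section~\ref{SecCount}, which is not needed for Theorem~\ref{ThmMain}, uses the same transversality lemma to recover \cite[Theorems~1.1 and~1.3]{MNS}.

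\begin{theorem}[Bifurcations from Even Periods]\label{ThmEven}
Let $f_c$ have a cycle of even period $n$ whose multiplier is a primitive $q$-th root of unity. Then $c$ is a boundary point of a hyperbolic component of period $nq$.
\end{theorem}

\begin{theorem}[Counting Components]\label{ThmCount}
Let $s_n^*$ and $s_n$ count the hyperbolic components of period $n$ in the families $\bar z^d+c$ and $z^d+c$ respectively. Then $s_n^*=s_n+2s_{n/2}$ if $n\equiv2\pmod 4$, and $s_n^*=s_n$ otherwise.
\end{theorem}

Several ingredients come from earlier work, although we prove them in the form we need. Transversality by pushing forward quadratic differentials is due to Thurston, Epstein \cite{Ep} and Levin \cite{Le}. Section~\ref{SecCycles} adapts the holomorphic computation of Buff and Tan Lei \cite{BT} and of Gao and Ou \cite{GO}, and finds the sign of a Jacobian in the manner of Tsujii \cite{Ts} and of Levin, Shen and van Strien \cite{LSS}. For parabolic fixed points of $f_c$, transversality was checked directly by Rousseau \cite[\S6]{Ro}. That $H$ is an open disk with one center, and that the position of the critical value gives an invariant of degree $d+1$ on it, goes back to \cite{NS}. The limit of the quantity $\tau$ in \eqref{EqTau} at non-cusp boundary points was found by Inou and Mukherjee \cite{IM}, in work that builds on \cite{MNS}. The deformation in Lemma~\ref{LemShear} is a smooth variant of the one in \cite[Theorem~3.2]{MNS}. What we add is the embedding argument for $\overline H$ and the use of \eqref{EqSigma} on the whole closed disk, cusps included, in place of the combinatorics.

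\section{Non-Repelling Dynamics}\label{SecCycles}

For a cycle $Z=(z_j)_{j\in\Z/n}$ of $f=f_c$, put
\[
m(Z)=\prod_j d\,|z_j|^{d-1}.
\]
The cycle is attracting if $m<1$ and indifferent if $m=1$. For even $n$, the number $m$ is the modulus of the multiplier. For odd $n$, the holomorphic map $f^{\circ2n}$ has multiplier $m^2$ at $z_0$, so an indifferent cycle is parabolic.

By Fatou's theorem, each cycle of immediate attracting or parabolic basins of a polynomial contains a critical point \cite[\S\S8,~10]{Mi}. The critical points of $f^{\circ2}$ are $0$ and the points of $f^{-1}(0)$. Therefore:
\begin{itemize}
\item[(F)] \emph{$f_c$ has at most one cycle of bounded attracting or parabolic Fatou components, and such a cycle contains $0$ and $c$.}
\end{itemize}
If this cycle exists, then $c\in\mathcal M_d^*$, so $K(f_c)\subset\{|z|\leq2\}$.

At an indifferent point of odd period $k$, the immediate basins are fixed by $f^{\circ2k}$, and by (F) they are permuted transitively by $f^{\circ k}$. So there are one or two of them. At a cusp there are two, and $f^{\circ k}$ exchanges them.

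Define the \emph{push-forward} of a rational function $Q$ by
\[
(f_*Q)(v)=\overline{\sum_{f(w)=v}\frac{Q(w)}{d^2w^{2d-2}}}.
\]
A change of variables gives $\int_E|f_*Q|\leq\int_{f^{-1}(E)}|Q|$ for area integrals. Using the identity
\[
\sum_{w^d=u}\frac{w^2}{w-z}=\frac{d\,z\,u}{u-z^d}
\]
and its $z$-derivative, with $u=\overline{v-c}$, we find that $f_*(a/w)=0$, and that for $z\neq0$, $a\in\C$ and $t\in\R$,
\begin{equation}\label{EqPush}
\begin{gathered}
f_*\Bigl(\frac{t}{(w-z)^2}+\frac{a}{w-z}\Bigr)
=\frac{t}{(v-f(z))^2}+\frac{b}{v-f(z)}-\frac{b}{v-c},\\
\text{where}\quad d\,z^{d-1}\,\bar b=a-(d-1)t/z.
\end{gathered}
\end{equation}

\begin{lemma}[Contraction]\label{LemContract}
Let $Z$ be a cycle with $m(Z)\leq1$. Let $Q$ be a rational function whose finite poles lie on $Z$ and are at most double, and simple if $0\in Z$. If $Q=s f_*Q$ for some $s\in(0,1]$, then $Q=0$.
\end{lemma}

\begin{proof}
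Take a large disk $B\supset Z$ with $f^{-1}(B)\Subset B$. If $0\in Z$, put $V=\emptyset$. Otherwise use $m\leq1$ to choose $r_j>0$ with $d|z_j|^{d-1}r_j\leq r_{j+1}$ for all $j\in\Z/n$, and let $V$ be the union of the disks $|w-z_j|<\varepsilon r_j$. Then $V\setminus f^{-1}(V)$ lies in annuli of radius $\varepsilon r_j$ and width $O(\varepsilon^2)$, over which $|Q|$ has integral $O(\varepsilon)$. In both cases,
\[
\int_{B\setminus V}|Q|\leq\int_{B\setminus V}|f_*Q|
\leq\int_{f^{-1}(B\setminus V)}|Q|
\leq\int_{f^{-1}(B)\setminus V}|Q|+O(\varepsilon),
\]
and all these integrals are finite. Hence $\int_{B\setminus f^{-1}(B)}|Q|=O(\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

\begin{definition}[Space of Cycles]
Let $X_n$ be the set of pairs $(c,Z)$ in which $Z$ is a cycle of $f_c$ of period $n$. Thus $X_n$ consists of the solutions $(c,z_0,\dots,z_{n-1})\in\C^{n+1}$ of the equations
\[
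E_j:=z_{j+1}-\bar z_j^{\,d}-c=0\qquad(j\in\Z/n)
\]
with distinct $z_j$, modulo the free action of $\Z/n$ by relabeling.
\end{definition}

\begin{lemma}[Transversality]\label{LemTrans}
Near each point $(c,Z)$ with $m(Z)\leq1$, the space $X_n$ is a real-analytic surface. Moreover:

1) If $m(Z)>0$, then the differential of $m$ on this surface is non-zero at $(c,Z)$.

2) If $m(Z)=0$, say $z_0=0$, then $z_0$ is a local coordinate on $X_n$. The Jacobian of $P_n(c):=f_c^{\circ n}(0)$ at this center is non-zero, with sign $(-1)^{n-1}$.
\end{lemma}

\begin{proof}
1) It suffices to show that $(E_0,\dots,E_{n-1},\log m)$ has surjective differential as a map to $\C^n\times\R$. If it does not, there are $a_j\in\C$ and $t\in\R$, not all zero, such that
\[
\re\sum_j\Bigl[a_{j+1}\bigl(\dot z_{j+1}-d\,\bar z_j^{\,d-1}\,\overline{\dot z_j}-\dot c\bigr)-(d-1)\,t\,\dot z_j/z_j\Bigr]=0
\]
for all tangent vectors $(\dot c,\dot z_0,\dots,\dot z_{n-1})\in\C^{n+1}$. This says that
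\[
\sum_ja_j=0,\qquad d\,z_j^{d-1}\,\bar a_{j+1}=a_j-(d-1)t/z_j.
\]
By \eqref{EqPush}, the non-zero function
\[
Q(w)=\sum_j\Bigl(\frac{t}{(w-z_j)^2}+\frac{a_j}{w-z_j}\Bigr)
\]
then satisfies $f_*Q=Q$, contrary to Lemma~\ref{LemContract}.

2) Here $z_1=c$ and $z_n=0$. For $1\leq j\leq n$, let $D_j$ be the real differential of $f^{\circ(n-j)}$ at $z_j$, and put $L_s=\sum_{j=1}^n s^{j-1}D_j$. Then $L_1$ is the differential of $P_n$, while $L_0=D_1$ is a composition of $n-1$ invertible antilinear maps. The claim on the Jacobian follows if $L_s$ is invertible for all $s\in(0,1]$.

Suppose that $\re(aL_s\xi)=0$ for all $\xi\in\C$, where $a\neq0$. Define $a_j\in\C$ by $\re(a_j\xi)=\re(as^{j-1}D_j\xi)$. Then
\[
a_n\neq0,\qquad \sum_ja_j=0,\qquad d\,z_j^{d-1}\,\bar a_{j+1}=sa_j\quad(1\leq j<n).
\]
For $Q(w)=\sum_j a_j/(w-z_j)$, formula \eqref{EqPush} gives
\[
sf_*Q(v)=\sum_{j=2}^n\Bigl(\frac{a_j}{v-z_j}-\frac{a_j}{v-c}\Bigr)=Q(v),
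\]
again contrary to Lemma~\ref{LemContract}.

Finally, $c$ is a local coordinate on $X_n$ by the implicit function theorem. Differentiating $z_0=f_c^{\circ n}(z_0)$ at the center gives $\dot z_0=L_1\dot c$, so $z_0$ is a local coordinate too.
\end{proof}

\section{Closures of Hyperbolic Components}\label{SecDisks}

Put $Y(r)=\{m\leq r\}\subset X_n$. In this section we allow $0<r<1$ for every $n$, and also $r=1$ when $n$ is odd.

\begin{lemma}[Cycles Do Not Collapse]\label{LemCompact}
The set $Y(r)$ is compact.
\end{lemma}

\begin{proof}
A sequence $(c_\nu,Z_\nu)$ in $Y(r)$ is bounded by (F), so we may assume that it converges to a tuple $(c,z_0,\dots,z_{n-1})$. The point $z_0$ is non-repelling, with some period $l$ dividing $n$. We must show that $l=n$.

If $z_0$ is attracting, then for large $\nu$ the map $f_{c_\nu}^{\circ l}$ is a contraction of a fixed small disk around $z_0$. Its only periodic point there is fixed, so $l=n$.

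Otherwise $n$ and $l$ are odd, and $F=f_c^{\circ2l}$ has multiplier $1$ at $z_0$. Hence $z_0$ has the same multiplicity as a fixed point of $F$ and of $F^{\circ n/l}$. By Rouch\'e's theorem, for large $\nu$ the maps $f_{c_\nu}^{\circ2l}$ and $f_{c_\nu}^{\circ2n}$ have equally many fixed points near $z_0$, counted with multiplicity. Each fixed point of the first is fixed by the second with at least the same multiplicity, so these fixed points are the same. One of them lies on $Z_\nu$. Thus $n$ divides $2l$, and $l=n$.
\end{proof}

\begin{theorem}[Closed Disks]\label{ThmDisk}
Every hyperbolic component $H$ has exactly one center. If its period $n$ is odd, then $\overline H$ is a connected component of the set of parameters with a non-repelling cycle of period $n$, and there is a homeomorphism $\gamma\colon\overline\D\to\overline H$ such that the non-repelling cycle at $\gamma(u)$ has $m=|u|$.
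\end{theorem}

\begin{proof}
By Lemmas~\ref{LemTrans} and~\ref{LemCompact}, each component $D$ of $Y(r)$ is a compact surface with boundary $D\cap\{m=r\}$. The smooth function $\prod_j|z_j|^2$ is a constant times a power of $m$. By Lemma~\ref{LemTrans}, its only critical points on $D$ are the centers, and these are non-degenerate minima. So its downward gradient flow carries each point of $D$ to a center. The basins of the centers are open and $D$ is connected, so there is exactly one center. The flow lines and level curves give polar coordinates on $D$, which make it a closed disk with radial coordinate $m$.

The projection $(c,Z)\mapsto c$ is injective on $\{m<1\}$ by (F), and is a local homeomorphism there. So it identifies $H$ with a component of $\{m<1\}$. Each path in $H$ lies in a single $D$ for some $r<1$, so $H$ has exactly one center.

If $n$ is odd, all cycles in $Y(1)$ are attracting or parabolic. By (F), the projection is injective on the compact set $Y(1)$, and so is a homeomorphism onto its image. It carries the closed disk whose interior corresponds to $H$ onto $\overline H$.
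\end{proof}

\section{A Substitute for the Multiplier}\label{SecRatio}

In this section and the next, $H$ has odd period $k$ and center $c_0$, and we regard $m$ as a function on $\overline H$. For $c\in\overline H\setminus\{c_0\}$, put
\[
g=f_c^{\circ k},\qquad w_j=g^{\circ j}(c),\qquad \alpha=\lim_{j\to\infty} w_j,\qquad \lambda=m^2.
\]
Let $U$ be the Fatou component containing $c$. It has period $k$ unless $c$ is a cusp. We set $\sigma(c_0)=0$, and elsewhere write \eqref{EqSigma} as
\begin{equation}\label{EqTauDef}
\sigma=\frac1\tau-1,\qquad
\tau(c)=\lim_{j\to\infty}\frac{w_{2j+1}-w_{2j}}{w_{2j+2}-w_{2j}}\in\C\cup\{\infty\}.
\end{equation}
The existence of this limit is part of the next two lemmas.

Suppose first that $0<m<1$. We recall the Koenigs linearization \cite[Theorem~8.2, Lemma~8.5]{Mi}. There is a holomorphic map $\kappa\colon U\to\C$ with a simple zero at $\alpha$ and $\kappa\circ g^{\circ2}=\lambda\kappa$, unique up to a constant factor. Its local inverse $\psi$, with $\psi(0)=\alpha$, extends univalently to a maximal round disk about $0$. It extends homeomorphically to the closed disk, and the image of the boundary circle contains a critical point $\omega\in U$ of $g^{\circ2}$.

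Since $\lambda$ is real, uniqueness applies to $\overline{\kappa\circ g}$. It gives a number $\rho$ with
\[
\kappa\circ g=\rho\,\bar\kappa,\qquad g(\psi(u))=\psi(\rho\bar u),\qquad|\rho|=m.
\]
As $U$ has period $k$, either $g(\omega)$ or $g^{\circ2}(\omega)$ equals $c$. So $c$ is the image under $\psi$ of a non-zero point of the open disk. We normalize by $\kappa(c)=1$; then $\rho$ is the \emph{Koenigs ratio} of \cite{IM}. Now $\psi$ is univalent on a neighborhood of $\overline\D$, and
\begin{equation}\label{EqOrbit}
w_{2j}=\psi(\lambda^j),\qquad w_{2j+1}=\psi(\rho\lambda^j).
\end{equation}

\begin{lemma}[Interior Values]\label{LemInterior}
On $H\setminus\{c_0\}$ we have
\begin{equation}\label{EqTau}
\tau=\frac{1-\rho}{1-\lambda},\qquad
\sigma=\frac{\rho-\lambda}{1-\rho}=\rho\,\frac{1-\bar\rho}{1-\rho}.
\end{equation}
The function $\sigma$ is continuous on $H$, and $|\sigma|=m$. For small $r>0$, its winding number around $0$ along the curve $\{m=r\}$ is $\pm(d+1)$.
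\end{lemma}

\begin{proof}
Formula \eqref{EqTau} follows from \eqref{EqOrbit} and $\psi'(0)\neq0$, and it gives $|\sigma|=m$. The Koenigs limit $\lim_j\lambda^{-j}(g^{\circ2j}(z)-\alpha)$ is locally uniform in $(c,z)$. Hence $\rho=\lim_j(w_{2j+1}-\alpha)/(w_{2j}-\alpha)$ is continuous, and so is $\sigma$.

Near $c_0$ we use the coordinate $z_0$ of Lemma~\ref{LemTrans}. The holomorphic map $F=f_c^{\circ(k-1)}$ sends $z_1=\bar z_0^{\,d}+c$ to $z_0$, and $A=F'(z_1)$ has a non-zero limit $A_0$ as $z_0\to0$. For $|u|\leq|z_0|$,
\[
g(z_1+u)-z_1=\overline{F(z_1+u)^d-z_0^d}=\mu\bar u\,\bigl(1+O(|u/z_0|)\bigr),
\qquad \mu=d\,\bar A\,\bar z_0^{\,d-1}.
\]
Apply this to $u_j=w_j-z_1$, starting from $u_0=-\bar z_0^{\,d}$. For small $z_0$ we get $|u_j|\leq2^{-j}|z_0|^d$. So $\alpha=z_1$, and the accumulated error factor is $1+O(|z_0|)$, uniformly in $j$. Therefore, as $z_0\to0$,
\[
\sigma\sim\rho=\lim_{j\to\infty}\frac{u_{2j+1}}{u_{2j}}
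\sim\mu\,\frac{\bar u_0}{u_0}\sim d\,\bar A_0\,\frac{z_0^d}{\bar z_0}.
\]
The last expression winds $d+1$ times when $z_0$ goes once around $0$.
\end{proof}

Now let $c\in\partial H$ be a non-cusp parameter. There is a Fatou coordinate $\Phi\colon U\to\C$ with $\Phi\circ g^{\circ2}=\Phi+1$, unique up to an additive constant. It maps a petal, which contains the tail of every orbit in $U$, conformally onto a right half plane \cite[\S10]{Mi}. We normalize by $\Phi(c)=0$. Uniqueness, applied to $\overline{\Phi\circ g}$, gives $\Phi\circ g=\bar\Phi+b$ with $b+\bar b=1$ (compare \cite[Lemma~2.3]{HS}). Write $b=\frac12-2ih$. Then $\Phi+ih$ conjugates $g$ to $\zeta\mapsto\bar\zeta+\frac12$, and it takes the value $ih$ at $c$. The real number $h$ is the \emph{critical Ecalle height}.

\begin{lemma}[Boundary Values]\label{LemBoundary}
The function $\sigma$ is defined and continuous on $\overline H$. It equals $-1$ at cusps. At all other points of $\partial H$ it equals $(1+4ih)/(1-4ih)\neq-1$.
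\end{lemma}

\begin{proof}
If $\Psi$ is univalent on a right half plane, then it is univalent on disks about $j$ whose radii tend to infinity with $j$. So Koebe's distortion theorem gives
\begin{equation}\label{EqKoebe}
\frac{\Psi(j+\zeta)-\Psi(j)}{\Psi(j+1)-\Psi(j)}\longrightarrow\zeta
\quad\text{as $j\to\infty$, locally uniformly on $\C$.}
\end{equation}

Let $c_\nu\in H$ tend to $c\in\partial H$, and suppose that $\tau(c_\nu)\to\tau^*\in\C\cup\{\infty\}$. We claim that $\tau(c)$ exists and equals $\tau^*$. Since the sphere is compact and $H$ is dense in $\overline H$, this will prove the first assertion.

We have $\lambda_\nu\to1$, so the maps
\[
\Psi_\nu(\zeta)=\psi_\nu\bigl(1-(1-\lambda_\nu)\zeta\bigr)
\]
are univalent on disks that exhaust $\mathbb H=\{\re\zeta>0\}$. Their values lie in $K(f_{c_\nu})\subset\{|z|\leq2\}$. By Montel's theorem, a subsequence converges to a holomorphic map $\Psi\colon\mathbb H\to K(f_c)$. Put $\zeta_{\nu,j}=1+\lambda_\nu+\dots+\lambda_\nu^{j-1}$ for $j\geq1$. By \eqref{EqOrbit} and \eqref{EqTau},
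\[
w_{2j}(c_\nu)=\Psi_\nu(\zeta_{\nu,j}),\qquad
w_{2j+1}(c_\nu)=\Psi_\nu\bigl(\zeta_{\nu,j}+\lambda_\nu^j\,\tau(c_\nu)\bigr).
\]
In the limit, $w_{2j}=\Psi(j)$. These points are distinct, since they form an orbit in a parabolic basin. So $\Psi$ is not constant, and by Hurwitz's theorem it is univalent.

If $\tau^*$ is finite, then $\re\tau^*\geq0$ by \eqref{EqTau}, and $w_{2j+1}=\Psi(j+\tau^*)$. The claim follows from \eqref{EqKoebe}. If $\tau^*=\infty$, then the only zero of $\Psi_\nu-w_{2j+1}(c_\nu)$ tends to infinity with $\nu$, so $w_{2j+1}\notin\Psi(\mathbb H)$ by Hurwitz's theorem. The $j$-th quotient in \eqref{EqTauDef} is then a value omitted by the $j$-th function in \eqref{EqKoebe}. By Rouch\'e's theorem such values tend to infinity. This proves the claim.

If $\tau(c)$ is finite, then $w_2$ and $w_3$ lie in the domain $\Psi(\mathbb H)\subset K(f_c)$, hence in one Fatou component. This is impossible at a cusp, where $g$ exchanges the two basins. So $\tau=\infty$ and $\sigma=-1$ at cusps. At any other point of $\partial H$, apply \eqref{EqKoebe} to the inverse of $\Phi$ on the petal. This gives $\tau=b=\frac12-2ih$.
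\end{proof}

\section{Boundaries of Odd Period Components}\label{SecBoundary}

To turn the winding number into a count, we show that $\sigma$ does not reverse direction along the level curves of $m$.

\begin{lemma}[Moving Along Level Curves]\label{LemShear}
Let $c\in\overline H$ be neither the center nor a cusp. There is a real-analytic path $c(t)\in\overline H$, $t\in\R$, of quasiconformally conjugate maps, with $c(0)=c$ and $m$ constant. Along it, $\rho(c(t))=e^{it}\rho(c)$ if $c\in H$, and $h(c(t))=h(c)-t/2$ if $c\in\partial H$.
\end{lemma}

\begin{proof}
If $c\in H$, put $\chi=\kappa$ and
\[
T_t(u)=e^{it}\rho\,\bar u,\qquad
\ell_t(u)=u\exp\Bigl(it\sin^2\frac{\pi\log|u|}{\log\lambda}\Bigr),\qquad \ell_t(0)=0.
\]
If $c\in\partial H$, put $\chi=\Phi$ and
\[
T_t(u)=\bar u+b+it,\qquad \ell_t(u)=u+it\sin^2(\pi\re u).
\]
In both cases $\chi\circ g=T_0\circ\chi$, and $\ell_t$ is a quasiconformal homeomorphism of $\C$ that fixes $\chi(c)$. Applying $T_0$ turns the squared sine into a squared cosine, so $\ell_t\circ T_0=T_t\circ\ell_t$.

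The conformal structure on $U$ pulled back by $\ell_t\circ\chi$ is therefore $g$-invariant. Pull it back to all iterated preimages of $U$, and use the standard structure elsewhere. The result is $f_c$-invariant and has bounded dilatation. Its Beltrami coefficient has compact support and is real-analytic in $t$. By the measurable Riemann mapping theorem with parameters \cite{AB}, it is integrated by a quasiconformal map $\varphi_t$, real-analytic in $t$, with $\varphi_t(0)=0$ and $\varphi_t(z)/z\to1$ at infinity.

The map $\varphi_t\circ f_c\circ\varphi_t^{-1}$ is a monic antiholomorphic polynomial of degree $d$ whose only critical point is $0$. So it equals $f_{c(t)}$ with $c(t)=\varphi_t(c)$. Its critical orbit is infinite and converges to a cycle of period $k$, which therefore cannot be repelling. By Theorem~\ref{ThmDisk}, the path stays in $\overline H$. The conjugacy preserves attracting cycles and the period of $U$. The holomorphic map $\ell_t\circ\chi\circ\varphi_t^{-1}$ is then the normalized Koenigs or Fatou coordinate of $f_{c(t)}$, and it conjugates $f_{c(t)}^{\circ k}$ to $T_t$. We read off $m$, and $\rho$ or $h$, from $T_t$.
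\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Theorem~\ref{ThmDisk}, $\partial H$ is a Jordan curve of parameters with a parabolic cycle of period $k$. By Lemmas~\ref{LemInterior} and~\ref{LemBoundary}, after reflecting $\gamma$ if necessary, we can write
\[
\sigma\bigl(\gamma(re^{2\pi ix})\bigr)=re^{2\pi i\Theta_r(x)},\qquad
\Theta_r(x+1)=\Theta_r(x)+d+1,
\]
where $\Theta_r(x)$ is continuous in $(r,x)\in(0,1]\times\R$.

Let $c$ lie on the circle $\{m=r\}$, with $0<r<1$. For $|t|<1$, the path of Lemma~\ref{LemShear} is a continuous injection into this circle, so it covers a neighborhood of $c$ in the circle. By \eqref{EqTau}, $\sigma=(\rho-r^2)/(1-\rho)$ is injective on that neighborhood. Thus $\Theta_r$ is locally injective, hence increasing. Letting $r\to1$, we see that $\Theta_1$ is non-decreasing.

By Lemma~\ref{LemTrans}, $\partial H$ corresponds to a compact connected real-analytic curve in $X_k$. The cusps are the zeros on this curve of the real-analytic function $\sum_j|(f_c^{\circ2k})''(z_j)|^2$. Not every point is a cusp, since $\sigma$ is not constant on $\partial H$. So there are finitely many cusps.

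The cusps are also the points where $\Theta_1\in\frac12+\Z$. The continuous non-decreasing function $\Theta_1$ takes each of these values on a non-empty interval, and by finiteness this interval is a point. Hence there are exactly $d+1$ cusps. They cut $\partial H$ into $d+1$ open arcs, each with two distinct endpoints.

Let $I$ be one of these arcs, and let $c\in I$. The path $c(t)$ of Lemma~\ref{LemShear} is injective, and it stays in $I$ because it meets no cusp. As $t\to\pm\infty$ we have $\sigma(c(t))\to-1$, so the path leaves every compact subset of $I$. It therefore covers $I$. Reparametrizing it by $h$ shows that $I$ is a parabolic arc. Conversely, a parabolic arc that meets $I$ stays in $I$ by Theorem~\ref{ThmDisk}, and it takes every height, so it equals $I$.
\end{proof}

\section{Even Periods and the Number of Components}\label{SecCount}

The first proof below uses the holomorphic fixed point index \cite[\S12]{Mi}, much as \cite{HS} does for bifurcations along arcs.

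\begin{proof}[Proof of Theorem~\ref{ThmEven}]
Let $Z$ be the cycle and $z_0\in Z$. By Lemma~\ref{LemTrans}, there is a smooth path $(c_s,Z_s)$ in $X_n$, equal to $(c,Z)$ at $s=0$, with $m(Z_s)=1+s$. Taking $s<0$ settles the case $q=1$.

Let $q\geq2$. Put $F_s=f_{c_s}^{\circ n}$, and let $\mu_s$ be the multiplier of $F_s$ at the point of $Z_s$ near $z_0$. By (F), $F_0$ permutes the immediate basins at $z_0$ transitively. So there are $q$ of them, and $z_0$ is a fixed point of $F_0^{\circ q}$ of multiplicity $q+1$. For small $s>0$ it splits into a simple fixed point on $Z_s$ and $q$ others, counted with multiplicity. None of the others is fixed by $F_s^{\circ j}$ with $0<j<q$, because $z_0$ is a simple fixed point of $F_0^{\circ j}$. So they are distinct and simple, and they form one cycle of $F_s$, with multiplier $\tilde\mu_s\neq1$. Since they are close to $z_0$, their period under $f_{c_s}$ is a multiple of $n$, and so equals $nq$.

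Integrating over a small fixed circle around $z_0$ gives
\[
\frac1{1-\mu_s^q}+\frac q{1-\tilde\mu_s}=\frac1{2\pi i}\oint\frac{\mathrm dz}{z-F_s^{\circ q}(z)}=O(1).
\]
Here $\mu_s^q=1+\beta s+O(s^2)$ with $\re\beta=q$, so the real part of the first term tends to $-\infty$ as $s\downarrow0$. Hence $\re\frac1{1-\tilde\mu_s}>\frac12$, that is $|\tilde\mu_s|<1$, for all small $s>0$. These parameters $c_s$ lie in a single hyperbolic component of period $nq$.
\end{proof}

\begin{remark}
For $q\geq2$, the attracting cycle collapses onto $Z$ as $s\downarrow0$. In this sense $c$ is the root of the new component.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThmCount}]
The leading term of $P_n(c)$ is $c^{d^{n-1}}$ for odd $n$ and $\bar c^{\,d^{n-1}}$ for even $n$. So $P_n$ has winding number $(-d)^{n-1}$ on large circles. Its zeros are the centers whose period $l$ divides $n$. At such a center $P_n$ and $P_l$ have the same differential, because $0$ is a critical point. By Lemma~\ref{LemTrans}, the zero is isolated and has index $(-1)^{l-1}$. Each component has one center, so
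\[
\sum_{l\mid n}(-1)^{l-1}s_l^*=(-d)^{n-1}\qquad(n\geq1).
\]
These equations determine the $s_n^*$, so it suffices to check that the stated values satisfy them. We use the classical count $\sum_{l\mid n}s_l=d^{n-1}$ for $z^d+c$ (see \cite{EMS}). For odd $n$ the check is immediate. For even $n$, the left side becomes
\[
\sum_{\substack{l\mid n\\ l\text{ odd}}}s_l-\sum_{\substack{l\mid n\\ l\text{ even}}}s_l-2\sum_{\substack{l\mid n\\ l\text{ odd}}}s_l=-d^{n-1}.\qedhere
\]
\end{proof}

\end{document}
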